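# Luzin families are all alike, anti-Luzin families are not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under $MA_{\omega_1}$ any two inseparable almost disjoint families of size $\omega_1$ are the same up to finite-to-one maps. In ZFC there is an anti-Luzin family with no uncountable tree subfamily, which answers a question of Roitman and Soukup. In fact every basis for the anti-Luzin families has size at least $2^{\omega_1}$.

## 0. Introduction

We ask how many essentially different uncountable almost disjoint families there are on each side of the divide between Luzin and anti-Luzin.

Let $\mathcal A$ be an uncountable almost disjoint family on a countable set.

**Definition 0.1.** Subfamilies $\mathcal C,\mathcal D$ of $\mathcal A$ are *separated* iff $\bigcup\mathcal C\cap\bigcup\mathcal D$ is finite. The pair $(\mathcal C,\mathcal D)$ is *tied* iff both are uncountable and no uncountable $\mathcal C'\subset\mathcal C$, $\mathcal D'\subset\mathcal D$ are separated.

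$\mathcal A$ is *near-Luzin* (or *inseparable*) iff $(\mathcal A,\mathcal A)$ is tied, and *anti-Luzin* iff none of its uncountable subfamilies is near-Luzin. It is *Luzin* iff it can be listed as $\{a_\alpha:\alpha<\omega_1\}$ with $\{\beta<\alpha:a_\alpha\cap a_\beta\subset w\}$ finite for every $\alpha$ and every finite $w$.

Luzin families exist in ZFC [L], and they are near-Luzin [RS, 0.4].

**Definition 0.2.** $\mathcal A$ is a *weak tree family* iff, in some tree ordering of $\bigcup\mathcal A$, its members are almost contained in pairwise almost disjoint branches. It is a *tree family* iff its members are almost equal to branches. It is *countably separated* iff there is a countable collection $\mathcal Z$ of sets such that for all distinct $a,b\in\mathcal A$ some $Z\in\mathcal Z$ has $a\subset^*Z$ and $b\cap Z=^*\emptyset$.

**Claim 0.3.** *Weak tree families, and so tree families, are countably separated.*

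*Proof.* Let $b,b'$ be almost disjoint infinite branches and let $t$ be the least element of $b\setminus b'$. Then $t$ has finitely many predecessors. So the cone above $t$ almost contains $b$, and it misses $b'$. Let $\mathcal Z$ be the set of cones. ∎

The $\mathbb R$-embeddable families of [GHK] are also countably separated, by preimages of rational intervals.

Roitman and Soukup proved that under $MA_{\omega_1}$ a family with no Luzin subfamily is anti-Luzin [RS, 0.6]. They asked whether ZFC gives an anti-Luzin family with no uncountable tree subfamily [RS, Question 4.2]. A consistent negative answer would have left just two kinds of families to look for inside any given one. To count kinds we need a way of comparing families.

**Definition 0.4.** A 1-1 map $f:\mathcal A\to\mathcal B$ is a *morphism* iff some finite-to-one $\pi:\bigcup\mathcal A\to\bigcup\mathcal B$ has $\pi[a]\subset^*f(a)$ for all $a\in\mathcal A$. We write $\mathcal A\le\mathcal B$ iff there is a morphism.

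A bijection $f:\mathcal A\to\mathcal B$ is a *commensuration* iff there are a set $R$ and finite-to-one surjections $\rho_0:R\to\bigcup\mathcal A$, $\rho_1:R\to\bigcup\mathcal B$ with $\rho_0^{-1}[a]=^*\rho_1^{-1}[f(a)]$ for all $a\in\mathcal A$.

Thus commensurable families become equal mod finite once each point is replaced by a suitable finite number of copies.

**Claim 0.5.** *Morphisms are closed under composition and take tied pairs to tied pairs. A commensuration and its inverse are morphisms.*

*Proof.* Closure under composition is clear. Let $\pi$ witness that $f$ is a morphism. Suppose $\mathcal C',\mathcal D'$ are uncountable and $v=\bigcup f[\mathcal C']\cap\bigcup f[\mathcal D']$ is finite. Shrink $\mathcal C',\mathcal D'$, keeping them uncountable, so that one finite set $w$ contains $a\setminus\pi^{-1}[f(a)]$ for all $a\in\mathcal C'\cup\mathcal D'$. Then $\bigcup\mathcal C'\cap\bigcup\mathcal D'\subset w\cup\pi^{-1}[v]$, which is finite. So tied pairs go to tied pairs.

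For a commensuration, compose $\rho_1$ with a right inverse of $\rho_0$, and symmetrically. ∎

The two sides of the divide turn out to behave very differently.

**Theorem 0.6.** *Assume $MA_{\omega_1}$. Let $f:\mathcal A\to\mathcal B$ be any bijection between almost disjoint families of size $\omega_1$.*

*(a) If both families are near-Luzin, or both are countably separated, then $f$ is a commensuration.*

*(b) If $\mathcal A$ is countably separated, or $\mathcal B$ is near-Luzin, then $f$ is a morphism.*

**Theorem 0.7.** *There is an anti-Luzin family of size $\omega_1$ with no uncountable countably separated subfamily. It keeps both properties in every outer model with the same $\omega_1$.*

**Theorem 0.8.** *There are almost disjoint families $\mathcal A_S$ of size $\omega_1$, for $S\subset\omega_1$, with the following properties.*

*(a) If $\omega_1\setminus S$ is stationary, then $\mathcal A_S$ is anti-Luzin.*

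*(b) If $S$ is stationary, then $\mathcal A_S$ has no uncountable countably separated subfamily.*

*(c) If $S\subset S'$, then $\mathcal A_S\le\mathcal A_{S'}$.*

*(d) If $S\setminus S'$ is stationary, then every 1-1 map from an uncountable subfamily of $\mathcal A_S$ into $\mathcal A_{S'}$ takes some tied pair to a separated pair.*

Call $\mathfrak B$ a *basis* for a class of uncountable families iff each family in the class has an uncountable subfamily $\mathcal A'$ with $\mathcal A'\le\mathcal B\le\mathcal A'$ for some $\mathcal B\in\mathfrak B$.

**Corollary 0.9.** *Under $MA_{\omega_1}$ any one Luzin family forms a basis for the families which are not anti-Luzin. In ZFC, $(\mathcal P(\omega_1),\subset)$ embeds into the anti-Luzin families ordered by $\le$, and every basis for the anti-Luzin families has size at least $2^{\omega_1}$.*

The bound is exact, since there are only $2^{\omega_1}$ families of size $\omega_1$ on $\omega$. So under $MA_{\omega_1}$ the tree families are at the bottom of $\le$, the Luzin families are at the top, and each of the two is unique up to commensuration. No additional axiom can make the region between them small.

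Theorem 0.7 answers the question of Roitman and Soukup. Their own example used CH and a Suslin line [RS, 4.6]. It has a stronger property, concerning hidden tree families, which cannot be obtained in ZFC [RS, 4.4].

The introduction of [GHK] quotes a PFA dichotomy from [HG] in this form: every family of size $\omega_1$ is $\mathbb R$-embeddable or has an inseparable subfamily. By Theorem 0.7 that form fails when inseparable means near-Luzin, even if we may first pass to an uncountable subfamily. We make no claim about the $n$-Luzin gaps studied in [HG].

The closest predecessors of Theorem 0.6 are [RS, 0.6] and the theorem of Abraham and Shelah [AS] that under $MA_{\omega_1}$ an inseparable family of size $\omega_1$ is a countable union of Luzin families. The countably separated cases are in the spirit of [RS, 4.4] and of the usual $Q$-set arguments.

Our ZFC constructions borrow two ideas. Letting the distance between two reals select a finite set of ordinals comes from Todorcevic's square-bracket operation [T]. Using pairs of finite approximations as the points of a family appears in [GHK, section 3].

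Sections 1, 2 and 3 prove Theorems 0.6, 0.7 and 0.8. Section 4 examines the consequences and the limits of Theorem 0.6.

**Conventions.** Members of almost disjoint families are infinite, a star means "modulo a finite set", and $n=\{0,\dots,n-1\}$. To *shrink* an uncountable set is to replace it by an uncountable subset. Displayed properties carry one running numbering.

## 1. Proof of Theorem 0.6

Write $\mathcal A=\{a_x:x<\omega_1\}$ and $b_x=f(a_x)$. We may assume $\bigcup\mathcal A=\bigcup\mathcal B=\omega$.

Let $\mathbb P$ consist of the triples $p=(n_p,R_p,F_p)$ such that

1. $n_p<\omega$, $F_p\subset\omega_1$ is finite, $R_p\subset\omega\times\omega$ is finite, and $n_p\subset\operatorname{dom}R_p$;
2. $a_x\cap a_y\subset n_p$ and $b_x\cap b_y\subset n_p$ for distinct $x,y\in F_p$.

Put $q\le p$ iff $n_q\ge n_p$, $R_q\supset R_p$, $F_q\supset F_p$, and

3. every $(u,v)\in R_q\setminus R_p$ has $u,v\ge n_p$ and satisfies $u\in a_x\leftrightarrow v\in b_x$ for all $x\in F_p$.

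Let $\mathbb Q$ be the suborder of those $p$ for which also $n_p\subset\operatorname{ran}R_p$. We use $\mathbb Q$ for (a) and $\mathbb P$ for (b).

**Lemma 1.1.** *Let $p=(n,R,F)$ and $p'=(n,R,F')$ be in $\mathbb P$, and suppose*

4. *for all $x\in F\setminus F'$ and $y\in F'\setminus F$, if $a_x\cap a_y\not\subset n$ then $b_x\cap b_y\not\subset n$.*

*Then $p,p'$ have common extensions $q$ with $n_q$ as large as we like. If $p,p'\in\mathbb Q$ and the implication in 4 is an equivalence, then $q$ can be found in $\mathbb Q$.*

*Proof.* For $u,v\ge n$ put
$$A(u)=\{x\in F\cup F':u\in a_x\},\qquad B(v)=\{x\in F\cup F':v\in b_x\}.$$
By property 2, each of these sets has at most one element in $F$ and at most one in $F'$. So it is empty, a singleton, or a pair $\{x,y\}$ with $x\in F\setminus F'$ and $y\in F'\setminus F$.

Every $u\ge n$ has a partner $v\ge n$ with $B(v)=A(u)$. If $A(u)=\{x\}$, take a large $v\in b_x$. If $A(u)=\emptyset$, take a large $v\in b_z$ for some $z\notin F\cup F'$. If $A(u)=\{x,y\}$, property 4 gives $v\ge n$ in $b_x\cap b_y$, and $B(v)$ has no room for a third element.

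Choose any $m\ge n$ so large that property 2 holds for $m$ and $F\cup F'$. Add to $R$ one such pair $(u,v)$ for each $u\in[n,m)$, and call the result $R^*$. Then $(m,R^*,F\cup F')$ extends both $p$ and $p'$. Under the stronger hypothesis every $v\ge n$ has a partner too, and we also add a pair for each $v\in[n,m)$. ∎

**Lemma 1.2.** *If $\mathbb P$ is ccc, then $f$ is a morphism. If $\mathbb Q$ is ccc, then $f$ is a commensuration.*

*Proof.* Lemma 1.1 with $p'=p$ shows that $\{p:n_p>m\}$ is dense in either order. So is $\{p:x\in F_p\}$, since $x$ can be added to $F_p$ once $n_p$ is large enough. By $MA_{\omega_1}$ take a filter $G$ meeting these sets, and let $R=\bigcup_{p\in G}R_p$. Then $\operatorname{dom}R=\omega$.

If $p\in G$, then every pair in $R\setminus R_p$ satisfies the conclusion of property 3. Hence both projections $\rho_0,\rho_1:R\to\omega$ are finite-to-one, and $\rho_0^{-1}[a_x]=^*\rho_1^{-1}[b_x]$ for every $x$. Any function $\pi\subset R$ with domain $\omega$ therefore witnesses that $f$ is a morphism. In the case of $\mathbb Q$ the map $\rho_1$ is onto as well, so $f$ is a commensuration. ∎

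For the chain condition we need the next lemma. Part (c) is essentially [RS, 1.3].

**Lemma 1.3.** *Let $\{c_x:x<\omega_1\}$ be an almost disjoint family on $\omega$. Let $E$ be an uncountable set of 1-1 $k$-tuples from $\omega_1$ with pairwise disjoint ranges. Suppose $c_{s(i)}\cap c_{s(j)}\subset n$ for all $s\in E$ and $i\ne j$.*

*(a) $E$ can be shrunk so that $c_{s(i)}\cap c_{t(i)}\not\subset n$ for all $s,t\in E$ and $i<k$.*

*(b) If the family is countably separated, $E$ can be shrunk so that $c_{s(i)}\cap c_{t(j)}\subset n$ for all $s,t\in E$ and $i\ne j$.*

*(c) If the family is near-Luzin, any uncountable $E_0,E_1\subset E$ can be shrunk so that $c_{s(i)}\cap c_{t(j)}\not\subset n$ for all $s\in E_0$, $t\in E_1$ and $i,j<k$.*

*Proof.* (a) Make each $\min(c_{s(i)}\setminus n)$ independent of $s$.

(b) Let $\mathcal Z$ be as in Definition 0.2. For $s\in E$ choose $m\ge n$ and sets $Z_{ij}\in\mathcal Z$, for $i\neq j$, with $c_{s(i)}\setminus m\subset Z_{ij}$ and $c_{s(j)}\cap Z_{ij}\subset m$. Shrink $E$ so that $m$, the $Z_{ij}$ and the sets $c_{s(i)}\cap m$ do not depend on $s$. For $i\ne j$ we get $c_{s(i)}\cap c_{t(j)}\subset m$. So this intersection equals $c_{s(i)}\cap c_{s(j)}\cap m$, which is contained in $n$.

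(c) Treat the pairs $(i,j)$ one at a time. Let $U$ be the set of points lying in $c_{s(i)}$ for uncountably many $s\in E_0$. Define $V$ in the same way from $j$ and $E_1$. With countably many exceptions, $c_{s(i)}\subset U$ for $s\in E_0$ and $c_{t(j)}\subset V$ for $t\in E_1$. The family is near-Luzin, so there is $u\in U\cap V$ with $u\ge n$. Keep the $s\in E_0$ with $u\in c_{s(i)}$ and the $t\in E_1$ with $u\in c_{t(j)}$. ∎

**Lemma 1.4.** *Under either hypothesis of 0.6(a), $\mathbb Q$ is ccc. Under either hypothesis of 0.6(b), $\mathbb P$ is ccc.*

*Proof.* Take uncountably many conditions. We may assume that they share $n$ and $R$, and that their sets $F_p$ form a $\Delta$-system of sets of one size. Let $E$ consist of the increasing enumerations of the sets $F_p$ minus the root. We look for distinct $s,t\in E$ whose conditions satisfy Lemma 1.1.

If both families are near-Luzin, start with disjoint uncountable $E_0,E_1\subset E$. Apply 1.3(c) to $\mathcal A$ and then to $\mathcal B$. Both sides of the implication in 4 are then true for all $x=s(i)$, $y=t(j)$, where $s\in E_0$ and $t\in E_1$.

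If both are countably separated, apply 1.3(a) and 1.3(b) to each family. Each side of the implication then holds exactly when $i=j$.

If $\mathcal A$ is countably separated, apply 1.3(b) to $\mathcal A$ and 1.3(a) to $\mathcal B$. If $\mathcal B$ is near-Luzin, apply 1.3(c) to $\mathcal B$. Either way property 4 holds. ∎

Lemmas 1.2 and 1.4 prove Theorem 0.6.

## 2. Proof of Theorem 0.7

The preliminaries of this section will be used again in section 3.

Fix distinct $r_\alpha\in2^\omega$ for $\alpha<\omega_1$. For $\alpha\neq\beta$ let $\Delta(\alpha,\beta)$ be the first place where $r_\alpha$ and $r_\beta$ differ. Fix 1-1 functions $e_\alpha:\alpha\to\omega$ such that $e_\beta{\restriction}\alpha=^*e_\alpha$ whenever $\alpha<\beta<\omega_1$. Such functions come from the standard construction of an Aronszajn tree [K, II.5.9]. Put
$$F_k(\alpha)=\{\xi<\alpha:e_\alpha(\xi)<k\},$$
a set with at most $k$ elements.

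**Definition 2.1.** For $\alpha>\gamma$, the *$\gamma$-type* of $\alpha$ is the pair $\big(e_\alpha{\restriction}(\gamma+1),\ r_\alpha{\restriction}(e_\alpha(\gamma)+1)\big)$. Distinct ordinals above $\gamma$ with the same $\gamma$-type are *$\gamma$-twins*.

For each $\gamma$ there are only countably many $\gamma$-types, so every uncountable subset of $\omega_1$ contains $\gamma$-twins. Twins $\alpha,\beta$ have $\Delta(\alpha,\beta)>e_\alpha(\gamma)=e_\beta(\gamma)$. Therefore:

5. If $\alpha,\beta$ are $\gamma$-twins and $k=\Delta(\alpha,\beta)$, then $\gamma\in F_k(\alpha)\cap F_k(\beta)$ and $F_k(\alpha)\cap\gamma=F_k(\beta)\cap\gamma$.

**Definition 2.2.** Let $K_n$ be the finite set of pairs $(s,\langle w_k:k<n\rangle)$, where $s\in2^n$ and each $w_k$ is a sequence of at most $k$ elements of $2^n$. The *$n$-sketch* $t_n(\alpha)\in K_n$ of $\alpha$ is given by $s=r_\alpha{\restriction}n$ and
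$$w_k=\langle r_\xi{\restriction}n:\xi\in F_k(\alpha)\rangle,$$
listed in increasing order of $\xi$.

Our families live on $W=\bigcup_nW_n$, where $W_n=\{(n,\{t,t'\}):t,t'\in K_n\}$. Each level $W_n$ is finite.

To define a family we specify infinite sets $\ell_\alpha\subset\omega$, and we say which $t\in K_n$ are *accepted* by $\alpha$. We then put
$$a_\alpha=\big\{(n,\{t_n(\alpha),t\}):n\in\ell_\alpha,\ \text{and } t=t_n(\alpha)\text{ or }\alpha\text{ accepts }t\in K_n\big\}.$$

**Lemma 2.3.** *Each $a_\alpha$ is infinite. If $n>\Delta(\alpha,\beta)$, then $a_\alpha\cap a_\beta$ meets $W_n$ iff $n\in\ell_\alpha\cap\ell_\beta$ and each of $\alpha,\beta$ accepts the $n$-sketch of the other.*

*Proof.* The set $a_\alpha$ meets $W_n$ for every $n\in\ell_\alpha$. If $n>\Delta(\alpha,\beta)$, the two sketches are different. So the only possible common point in $W_n$ is $(n,\{t_n(\alpha),t_n(\beta)\})$. ∎

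For Theorem 0.7 let every $\ell_\alpha$ be $\omega$. Suppose $t_n(\alpha)=(s,\langle w_k\rangle)$ and $t=(s',\langle w'_k\rangle)$. Let $\alpha$ accept $t$ iff $s\ne s'$ and, for $k$ the first place where $s$ and $s'$ differ, some term of $w_k$ and some term of $w'_k$ differ at $n-1$ and nowhere else. Lemma 2.3 gives:

6. If $k=\Delta(\alpha,\beta)<n$, then $a_\alpha\cap a_\beta$ meets $W_n$ iff $n=\Delta(\xi,\eta)+1$ for some distinct $\xi\in F_k(\alpha)$ and $\eta\in F_k(\beta)$.

Only finitely many $n$ qualify, so $\mathcal A=\{a_\alpha:\alpha<\omega_1\}$ is almost disjoint.

**Lemma 2.4.** *$\mathcal A$ is anti-Luzin.*

The proof uses the following.

**Sublemma 2.4.1.** *Let $X_0,X_1$ be uncountable, and let $g:X_0\to\omega_1$ and $h:X_1\to\omega_1$. Then $X_0,X_1$ can be shrunk so that $\Delta(g(\alpha),h(\beta))$ is bounded on the pairs with $g(\alpha)\ne h(\beta)$.*

*Proof of Sublemma 2.4.1.* If both ranges are countable, make $g$ and $h$ constant. Otherwise, by symmetry, we may make $g$ 1-1. By compactness there is $z\in2^\omega$ such that for every $m$ uncountably many $\beta$ have $r_{h(\beta)}{\restriction}m=z{\restriction}m$. At most one $\alpha$ has $r_{g(\alpha)}=z$. So for some $m$ uncountably many $\alpha$ have $r_{g(\alpha)}{\restriction}m\ne z{\restriction}m$. Keep these $\alpha$, and the $\beta$ just described for this $m$. ∎

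*Proof of Lemma 2.4.* Let $X\subset\omega_1$ be uncountable. The set $\{r_\alpha:\alpha\in X\}$ has two condensation points. So there are uncountable $X_0,X_1\subset X$ and $k$ with $\Delta(\alpha,\beta)=k$ for all $\alpha\in X_0$, $\beta\in X_1$. Shrink so that $|F_k(\alpha)|$ is constant on each $X_i$.

For every pair of positions $i,j$, apply the sublemma to the $i$th element of $F_k(\alpha)$ and the $j$th element of $F_k(\beta)$. We obtain $m>k$ such that $\Delta(\xi,\eta)<m$ whenever $\alpha\in X_0$, $\beta\in X_1$, and $\xi\in F_k(\alpha)$, $\eta\in F_k(\beta)$ are distinct. By property 6, all the intersections $a_\alpha\cap a_\beta$ lie in the finite set $\bigcup_{n\le m}W_n$. ∎

**Lemma 2.5.** *No uncountable subfamily of $\mathcal A$ is countably separated.*

*Proof.* Suppose $X$ is uncountable and $\mathcal Z$ witnesses that $\{a_\alpha:\alpha\in X\}$ is countably separated. For each $\gamma<\omega_1$ choose $\gamma$-twins $x_\gamma,y_\gamma\in X$. Choose also $Z\in\mathcal Z$ and a finite $w$ with $a_{x_\gamma}\setminus w\subset Z$ and $a_{y_\gamma}\cap Z\subset w$.

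There is an uncountable $T\subset\omega_1$ on which $Z$, $w$, $k=\Delta(x_\gamma,y_\gamma)$, $r_{x_\gamma}{\restriction}(k+1)$ and $r_{y_\gamma}{\restriction}(k+1)$ are all constant. For $\gamma,\delta\in T$ we have $\Delta(x_\gamma,y_\delta)=k$ and $a_{x_\gamma}\cap a_{y_\delta}\subset w$.

As $T$ is infinite, $\Delta$ is unbounded on pairs from $T$. Take distinct $\gamma,\delta\in T$ such that $n=\Delta(\gamma,\delta)+1$ exceeds $k$ and $W_n\cap w=\emptyset$. By property 5, $\gamma\in F_k(x_\gamma)$ and $\delta\in F_k(y_\delta)$. So by property 6, $a_{x_\gamma}\cap a_{y_\delta}$ meets $W_n$, a contradiction. ∎

In an outer model with the same $\omega_1$, the sequences $\langle r_\alpha\rangle$ and $\langle e_\alpha\rangle$ have the same properties and define the same family. Lemmas 2.4 and 2.5 therefore hold there too, and Theorem 0.7 is proved.

## 3. Proof of Theorem 0.8

In section 2 all of $F_k(\alpha)$ and $F_k(\beta)$ had a say in $a_\alpha\cap a_\beta$. We now let only their first visible difference decide, and we make the decision depend on $S$.

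Fix a Luzin family $\{\ell_\alpha:\alpha<\omega_1\}$ on $\omega$. Positions in finite sequences and in finite sets of ordinals are counted from $0$.

**Definition 3.1.** Elements $(s,\langle w_k\rangle)$ and $(s',\langle w'_k\rangle)$ of $K_n$ *part at* $(k,m)$ iff $k$ is the first place where $s$ and $s'$ differ, and $m$ is the first place where $w_k$ and $w'_k$ are both defined and differ.

Given $S\subset\omega_1$, let $\alpha$ accept $t\in K_n$ iff $t_n(\alpha)$ and $t$ part at some $(k,m)$ and the $m$th element of $F_k(\alpha)$ is in $S$. Let $a^S_\alpha$ be the set defined from these data as in section 2, and put $\mathcal A_S=\{a^S_\alpha:\alpha<\omega_1\}$.

Since $a^S_\alpha\subset\bigcup_{n\in\ell_\alpha}W_n$, the family $\mathcal A_S$ is almost disjoint. If $S\subset S'$, then $a_\alpha^S\subset a_\alpha^{S'}$ for all $\alpha$. The inclusion map then witnesses 0.8(c).

**Lemma 3.2.** *Let $T$ be stationary, and let $x_\gamma,y_\gamma$ be $\gamma$-twins for each $\gamma\in T$. There are a stationary $T'\subset T$ and $k<\omega$ such that*

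7. *for all $S$, all distinct $\gamma,\delta\in T'$, and all $n>\max(k,\Delta(\gamma,\delta))$, the set $a^S_{x_\gamma}\cap a^S_{y_\delta}$ meets $W_n$ iff $n\in\ell_{x_\gamma}\cap\ell_{y_\delta}$ and $\gamma,\delta\in S$.*

*Proof.* First pass to a stationary set on which $k=\Delta(x_\gamma,y_\gamma)$, $r_{x_\gamma}{\restriction}(k+1)$ and $r_{y_\gamma}{\restriction}(k+1)$ are constant. By Fodor's lemma, the finite set $F_k(x_\gamma)\cap\gamma$ has a constant value $G$ on a stationary subset $T'$.

Let $\gamma,\delta,n$ be as in 7. Then $\Delta(x_\gamma,y_\delta)=k<n$. By property 5, the increasing list of $F_k(x_\gamma)$ begins with $G$ followed by $\gamma$. Likewise the list of $F_k(y_\delta)$ begins with $G$ followed by $\delta$.

Since $r_\gamma{\restriction}n\ne r_\delta{\restriction}n$, the $n$-sketches of $x_\gamma$ and $y_\delta$ part at $(k,|G|)$. So $x_\gamma$ accepts $t_n(y_\delta)$ iff $\gamma\in S$, and $y_\delta$ accepts $t_n(x_\gamma)$ iff $\delta\in S$. Now apply Lemma 2.3. ∎

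Say that $T_0,T_1\subset\omega_1$ are *apart* iff they are uncountable and disjoint and $\Delta$ is bounded on $T_0\times T_1$. By taking two condensation points, we see that every uncountable set has two subsets which are apart.

**Lemma 3.3.** *Suppose $T'$ and $k$ satisfy property 7, and $T_0,T_1\subset T'$ are apart. Let*
$$\mathcal C=\{a^S_{x_\gamma}:\gamma\in T_0\},\qquad\mathcal D=\{a^S_{y_\delta}:\delta\in T_1\}.$$
*Then $\mathcal C,\mathcal D$ are uncountable. They are separated if $T'\cap S=\emptyset$, and tied if $T'\subset S$.*

*Proof.* They are uncountable because $x_\gamma,y_\gamma>\gamma$. Choose $m$ above $k$ and above all values of $\Delta$ on $T_0\times T_1$. If $T'\cap S=\emptyset$, property 7 gives $\bigcup\mathcal C\cap\bigcup\mathcal D\subset\bigcup_{n<m}W_n$.

Suppose $T'\subset S$. Let $U\subset\{x_\gamma:\gamma\in T_0\}$ and $V\subset\{y_\delta:\delta\in T_1\}$ be uncountable. Luzin families are near-Luzin, so infinitely many $n\ge m$ lie in $\ell_x\cap\ell_y$ for some $x\in U$, $y\in V$. By property 7, $\bigcup_{x\in U}a^S_x\cap\bigcup_{y\in V}a^S_y$ meets $W_n$ for each such $n$. Hence it is infinite. ∎

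*Proof of 0.8(a).* Let $X\subset\omega_1$ be uncountable. Choose $\gamma$-twins in $X$ for each $\gamma\in\omega_1\setminus S$. Lemmas 3.2 and 3.3 give two uncountable separated subfamilies of $\{a^S_\alpha:\alpha\in X\}$. ∎

*Proof of 0.8(b).* Suppose $X$ is uncountable and $\mathcal Z$ witnesses that $\{a^S_\alpha:\alpha\in X\}$ is countably separated. Choose $\gamma$-twins $x_\gamma,y_\gamma\in X$ for $\gamma\in S$. There are a stationary $T\subset S$, a set $Z\in\mathcal Z$ and a finite $w$ such that $a^S_{x_\gamma}\setminus w\subset Z$ and $a^S_{y_\gamma}\cap Z\subset w$ for all $\gamma\in T$.

Lemmas 3.2 and 3.3, applied to $T$, give a tied pair $(\mathcal C,\mathcal D)$. But $\bigcup\mathcal C\cap\bigcup\mathcal D\subset w$, a contradiction. ∎

*Proof of 0.8(d).* Write the map as $a^S_\alpha\mapsto a^{S'}_{g(\alpha)}$, where $X$ is uncountable and $g:X\to\omega_1$ is 1-1.

Fix $\gamma\in S\setminus S'$. All but countably many $\alpha\in X$ have both $\alpha>\gamma$ and $g(\alpha)>\gamma$. There are only countably many possibilities for the $\gamma$-types of $\alpha$ and $g(\alpha)$. So we can choose $\gamma$-twins $x_\gamma,y_\gamma\in X$ such that $g(x_\gamma),g(y_\gamma)$ are $\gamma$-twins too.

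Apply Lemma 3.2 to the pairs $(x_\gamma,y_\gamma)$. On the resulting stationary set, apply it again to the pairs $(g(x_\gamma),g(y_\gamma))$. We get a stationary $T'\subset S\setminus S'$ on which property 7 holds for both systems of twins, each with its own $k$.

Take $T_0,T_1\subset T'$ which are apart. By Lemma 3.3 the pair
$$\{a^S_{x_\gamma}:\gamma\in T_0\},\qquad\{a^S_{y_\delta}:\delta\in T_1\}$$
is tied, because $T'\subset S$. Its image is separated, because $T'\cap S'=\emptyset$. ∎

Theorem 0.8 is proved.

*Proof of Corollary 0.9.* A family which is not anti-Luzin has a near-Luzin subfamily of size $\omega_1$. So the first assertion follows from Theorem 0.6(a) and Claim 0.5.

For the rest, fix pairwise disjoint stationary sets $S_\xi$ for $\xi\le\omega_1$. For $H\subset\omega_1$ let $\mathcal B_H=\mathcal A_S$, where $S=\bigcup_{\xi\in H}S_\xi$. This $S$ misses $S_{\omega_1}$, so $\mathcal B_H$ is anti-Luzin.

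If $H\subset H'$, then $\mathcal B_H\le\mathcal B_{H'}$ by 0.8(c). If $H\not\subset H'$, then no uncountable subfamily of $\mathcal B_H$ is $\le\mathcal B_{H'}$, by 0.8(d) and Claim 0.5. This gives the embedding.

Finally, suppose one member $\mathcal B$ of a basis serves both $\mathcal B_H$ and $\mathcal B_{H'}$. Composing morphisms through $\mathcal B$ gives $H\subset H'$ and $H'\subset H$. So a basis has at least $2^{\omega_1}$ members. ∎

## 4. Consequences and limits of Theorem 0.6

Theorem 0.6 explains the decomposition found in [AS], and with it [RS, 0.6].

**Corollary 4.1.** *Assume $MA_{\omega_1}$. Apart from countably many members, a near-Luzin family $\{a_\alpha:\alpha<\omega_1\}$ is a countable union of Luzin families.*

*Proof.* Let $\{\ell_\alpha:\alpha<\omega_1\}$ be a Luzin family in its Luzin enumeration. Let $\pi$ witness that $\ell_\alpha\mapsto a_\alpha$ is a morphism. For finite $w$ put $X_w=\{\alpha:\ell_\alpha\setminus\pi^{-1}[a_\alpha]=w\}$.

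If $\alpha,\beta\in X_w$ and $a_\alpha\cap a_\beta\subset v$, then $\ell_\alpha\cap\ell_\beta\subset w\cup\pi^{-1}[v]$. So every uncountable $X_w$, listed increasingly, indexes a Luzin family. ∎

Theorem 0.6 puts no restriction on the bijection $f$. The two classes in 0.6(a) are the only ones for which this can happen.

**Definition 4.2.** A family of size $\omega_1$ is *symmetric* iff each of its permutations is a morphism.

**Theorem 4.3.** *Every symmetric family is near-Luzin or countably separated. If one exists, then $2^{\omega_1}=2^\omega$. Under $MA_{\omega_1}$ there are exactly two symmetric families up to commensuration, a Luzin family and a tree family.*

*Proof.* Suppose $\mathcal A$ is symmetric and not near-Luzin. Take uncountable separated $\mathcal C,\mathcal D\subset\mathcal A$. They are disjoint, and we may assume $\mathcal A\setminus(\mathcal C\cup\mathcal D)$ is uncountable.

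Identify $\mathcal A$ with a set of reals which meets every open interval in an uncountable set. Given disjoint bounded open intervals $I,J$ with rational endpoints, some permutation takes $\mathcal A\cap I$ onto $\mathcal C$ and $\mathcal A\cap J$ onto $\mathcal D$. Let $\pi$ witness that it is a morphism. Then $\pi^{-1}[\bigcup\mathcal C]$ almost contains each member of $\mathcal A\cap I$ and is almost disjoint from each member of $\mathcal A\cap J$. These countably many sets show that $\mathcal A$ is countably separated.

A morphism is determined by its witness $\pi$, since the infinite set $\pi[a]$ is almost contained in at most one member of the target. A symmetric family has $2^{\omega_1}$ permutations and only $2^\omega$ possible witnesses. This gives the second assertion.

The third follows from the first and Theorem 0.6(a). A Luzin family and a set of $\omega_1$ branches of $2^{<\omega}$ are not commensurable, by Claim 0.5. ∎

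In particular Theorem 0.6 fails under CH. Nor can commensuration be improved to isomorphism. Here $\mathcal A$ and $\mathcal B$ are *isomorphic* iff there are bijections $\pi:\bigcup\mathcal A\to\bigcup\mathcal B$ and $f:\mathcal A\to\mathcal B$ with $\pi[a]=^*f(a)$ for all $a$.

**Theorem 4.4.** *There are $2^\omega$ Luzin families no two of which have isomorphic uncountable subfamilies.*

*Proof.* Let $\{\ell_\alpha:\alpha<\omega_1\}$ be Luzin on $\omega$. For $Y=\{y_0<y_1<\cdots\}\subset\omega$, replace each point $n$ by $4^{y_n}$ copies, and call the resulting Luzin family $\mathcal L_Y$. A nonempty intersection of two of its members has size in $[4^y,2\cdot4^y)$ for some $y\in Y$. By the Luzin property these sizes are unbounded on every uncountable subfamily.

Suppose $\pi,f$ give an isomorphism between uncountable subfamilies of $\mathcal L_Y$ and $\mathcal L_{Y'}$. Shrink so that $|\pi[a]\mathbin{\triangle}f(a)|\le m$ for a fixed $m$. Then $|a\cap b|$ and $|f(a)\cap f(b)|$ differ by at most $2m$.

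When $4^y>4m$, the interval $[4^y,2\cdot4^y)$ is more than $2m$ away from $0$ and from every other interval of this form. Hence $Y\cap Y'$ is infinite. Now let $Y$ range over an almost disjoint family of size $2^\omega$. ∎

We have found the least possible size of a basis, but we have not classified the anti-Luzin families. Call a family *minimal* iff by itself it forms a basis for its uncountable subfamilies. Under $MA_{\omega_1}$, Luzin families and tree families of size $\omega_1$ are minimal.

**Question 4.5.** Under PFA, does every uncountable almost disjoint family have an uncountable minimal subfamily?

## References

[AS] U. Abraham and S. Shelah, *Lusin sequences under CH and under Martin's Axiom*, Fund. Math. 169 (2001), 97–103.

[GHK] O. Guzmán, M. Hrušák and P. Koszmider, *On $\mathbb R$-embeddability of almost disjoint families and Akemann–Doner C\*-algebras*, arXiv:1901.00517.

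[HG] M. Hrušák and O. Guzmán, *$n$-Luzin gaps*, Topology Appl. 160 (2013), 1364–1374.

[K] K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.

[L] N. Luzin, *On subsets of the series of natural numbers*, Izv. Akad. Nauk SSSR Ser. Mat. 11 (1947), 403–410.

[RS] J. Roitman and L. Soukup, *Luzin and anti-Luzin almost disjoint families*, Fund. Math. 158 (1998), 51–67. Numbering follows arXiv:math/9712270.

[T] S. Todorcevic, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.
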